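\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\begin{document}
\title{\textbf{Long time behaviour of the Porous Medium Equation
in Hyperbolic Space without symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic profile of every integrable solution of the Porous
Medium Equation in $\Hn$, for all $n\ge2$ and $m>1$, with no assumption of
symmetry or sign. It is a logarithmic cone whose front is shifted, in each
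direction, by an amount given explicitly by the Poisson transform of the
initial datum. For nonnegative data we also identify the limit on compact sets
and the first two terms of the sup norm. For bounded, compactly supported data
we obtain an expansion of the pressure that is uniform in the whole space, and
we locate the free boundary up to an error that decays like a power of time,
with the optimal exponent. The proofs rest on barriers for the Green potential
of the solution.
\end{abstract}

\section{Introduction}

In Euclidean space, a nonnegative integrable solution of the porous medium
equation eventually forgets everything about its initial datum except the mass,
and approaches a Barenblatt solution \cite{Vbook}. We study what is remembered
when the equation is posed in hyperbolic space:
\begin{equation}\label{hpme}
\partial_t u=\Delta u^m\quad\text{in }\Hn\times(0,\infty),\qquad
u(\cdot,0)=u_0,\qquad m>1,\quad n\ge2 .
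\end{equation}
We call this problem the HPME, and we read $u^m$ as $|u|^{m-1}u$. Throughout,
\[
h=n-1,\qquad \alpha=\frac1{m-1},\qquad a=\frac1{mh},\qquad \gamma=\frac\alpha h .
\]

The basic result is due to V\'azquez \cite{V15}. For $n\ge3$ he proved that the
fundamental solution, and more generally a radial, nonnegative, compactly
supported solution, behaves near its front according to
\begin{equation}\label{cone}
t\,u^{m-1}\approx a(\gamma\log t+b-r)_+ .
\end{equation}
Here $r$ is the distance to the centre, and the constant $b$ depends on the
mass. The free boundary is $r=\gamma\log t+b+o(1)$, and
$t\|u(t)\|_\infty^{m-1}$ is comparable to $\log t$. The proof transforms the
radial equation into a weighted Euclidean one, which had been studied by Nieto
and Reyes \cite{NR}. It gives only weaker bounds when $n=2$ or when the data are
not radial. These two cases are listed as open problems in
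\cite[Section 11]{V15}, together with the behaviour in the inner region and the
sharp estimate of the sup norm.

Later work has extended the orders of magnitude to other manifolds. Grillo and
Muratori \cite{GM} proved the sup bound for integrable data. Grillo, Muratori
and V\'azquez \cite{GMV} proved two-sided pointwise bounds, with different
constants on the two sides, for compactly supported data. Measure data are
treated by Grillo, Muratori and Punzo \cite{GMP}. To our knowledge, no
asymptotic profile has been identified for general non-radial solutions.

More is known about the heat equation. Non-radial solutions need not approach a
multiple of the heat kernel \cite{Vheat,APZ}. Papageorgiou \cite{Pa} showed that
the mass has to be replaced by a function on the sphere at infinity, and
Ca\~nizo, G\'arriz and Mar\'{\i}n \cite{CGM} obtained rates of convergence. We
will see that the same function governs the nonlinear flow, where it determines
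the position of the front. This leads to a solution of the problems just
mentioned.

\subsection{Organization of the paper and main results}

Fix an origin $o$ and polar coordinates $x=(r,\theta)$. Let $d\mu$ be the volume
element and $d\theta$ the uniform \emph{probability} measure on $\Sp$. The
Poisson kernel and the harmonic measure of a point $y=(r',\theta')$ are
\[
P(y,\theta)=(\cosh r'-\theta\cdot\theta'\,\sinh r')^{-h},\qquad
d\omega_y=P(y,\theta)\,d\theta .
\]
We attach to $u_0\in L^1(\Hn)$ its \emph{mass function} $\M\in L^1(\Sp)$ and its
\emph{shift} $b$:
\begin{equation}\label{mass}
\M(\theta)=\int_{\Hn}P(y,\theta)u_0(y)\,d\mu(y),\qquad
b(\theta)=\frac1h\log\big(\kappa|\M(\theta)|\big),\qquad
\kappa=\frac{(mh^2)^\alpha\,h\,2^h}{|\Sp|\,\Gamma(1+\alpha)} .
\end{equation}
Let $\varrho(r)$ be the smooth radial solution of $\Delta\varrho=h$ such that
$\varrho(r)-r\to0$ at infinity. For instance, $\varrho=2\log(2\cosh\frac r2)$ if
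$n=2$, and $\varrho=r\coth r$ if $n=3$. If $u_0\ge0$ is nontrivial, then $\M$ is
bounded below by a positive constant, so $b$ is integrable and we may define
\begin{equation}\label{Q}
Q(x)=\int_{\Sp}b\,d\omega_x-\varrho(r).
\end{equation}
Finally, $G=(-\Delta)^{-1}$ denotes the Green operator.

\begin{thm}\label{thm1}
Let $n\ge2$ and $m>1$. Let $u_0\ge0$ be nontrivial, bounded and compactly
supported.

\noindent{\rm(i)} As $t\to\infty$, uniformly for $x\in\Hn$,
\begin{equation}\label{main}
t\,u(x,t)^{m-1}=a\Big(\gamma\log t+Q(x)+\frac{Q_1(x)}{\log t}\Big)_+
+O\big((\log t)^{-2}\big),
\end{equation}
where $Q_1=h\,G(|\nabla Q|^2-1)$ is bounded and not identically zero.

\noindent{\rm(ii)} Let $\sigma_*=\min\{1,\alpha,2\gamma\}$. For every
$\sigma<\sigma_*$ there is a constant $C$ such that, for all large $t$,
\begin{equation}\label{fb}
\begin{aligned}
u(x,t)>0&\quad\text{if }\ r<\gamma\log t+b(\theta)-Ct^{-\sigma},\\
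u(x,t)=0&\quad\text{if }\ r>\gamma\log t+b(\theta)+Ct^{-\sigma}.
\end{aligned}
\end{equation}
The value $\sigma=\sigma_*$ is allowed if $\min\{\alpha,2\gamma\}>1$, and also
if $n\ge4$ and $2\gamma<1$.

\noindent{\rm(iii)} For each $n$ and $m$ and each $\sigma>\sigma_*$, there is a
radial datum for which \eqref{fb} fails.
\end{thm}

For arbitrary integrable data we use the profile
\[
\U(x,t)=\operatorname{sign}\M(\theta)\,
\Big[\frac at\big(\gamma\log t+b(\theta)-r\big)_+\Big]^{\alpha},
\]
which is understood to vanish where $\M(\theta)=0$.

\begin{thm}\label{thm2}
Let $n\ge2$, $m>1$ and $u_0\in L^1(\Hn)$.

\noindent{\rm(i)} For every $p\in[1,\infty)$ we have
$t^{\alpha(1-1/p)}\|u(t)-\U(t)\|_p\to0$. Any two solutions satisfy
\begin{equation}\label{iso}
\lim_{t\to\infty}\|u(t)-\tilde u(t)\|_{L^1(\Hn)}=\|\M-\tilde\M\|_{L^1(d\theta)} .
\end{equation}

\noindent{\rm(ii)} If $u_0\ge0$ is nontrivial, then
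$t\,u^{m-1}-a\gamma\log t\to aQ$ locally uniformly, and
\begin{equation}\label{sup}
t\,\|u(t)\|_\infty^{m-1}=a\big(\gamma\log t+\max Q\big)+o(1).
\end{equation}

\noindent{\rm(iii)} There is a bounded integrable $u_0\ge0$ for which
$t\,u^{m-1}-a(\gamma\log t+Q)_+$ does not tend to zero uniformly in $\Hn$.
\end{thm}

Sections \ref{s2} and \ref{s3} collect the tools. The free boundary is located
in Section \ref{s4}, and \eqref{main} is proved in Section \ref{s5}. Section
\ref{s6} deals with general data. Part (iii) of each theorem is proved in
Section \ref{s7}.

\medskip
\noindent{\bf Comments on the main results}

\noindent The function $\M$ is conserved by the flow, and the conclusions are
unchanged by a translation in time. Hence Theorem \ref{thm1} applies to the
fundamental solution $U$ of mass $M$, which is radial, bounded and compactly
supported at positive times. In that case $\M\equiv M$, and in every dimension
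$n\ge2$ we get
\[
t\,U^{m-1}=a\big(\gamma\log t+h^{-1}\log(\kappa M)-\varrho(r)\big)_+
+O(1/\log t)\quad\text{uniformly in }\Hn .
\]
Thus the tip of the cone \eqref{cone} is rounded off by replacing $r$ with
$\varrho(r)$. Since $Q_1\not\equiv0$, the order of the error cannot be improved.

The fundamental solutions do not describe general data. By \eqref{iso}, $u$
approaches in $L^1$ the one with mass $M$ and pole $y$ if and only if
$\M=MP(y,\cdot)$. This fails already for two equal radial bumps placed
symmetrically about $o$. Indeed, $\M$ is then even and nonconstant, whereas
$P(y,\cdot)$ is even only for $y=o$.

The use of Green potentials for this equation goes back to Pierre \cite{Pi};
see also \cite{BV,GMP}. Passing from outer to inner estimates by comparison is a
familiar scheme in exterior domains, see for instance \cite{CQW}. The main new
ingredient is the family of barriers of Section \ref{s4}. They coincide with the
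potential of $u_0$ outside their own front, and this selects the correct shift
in all directions at once.

\section{Harmonic functions and potentials on hyperbolic space}\label{s2}

To remove constants from the calculations we put
\[
D=h^{-1}\nabla,\qquad L=h^{-2}\Delta,\qquad \G=h^2G=(-L)^{-1},\qquad
K=(mh^2)^{-\alpha}\kappa .
\]
We also write $\G(r)$ for the kernel of $\G$, namely
$\G(r)=h^2|\Sp|^{-1}\int_r^\infty(\sinh\rho)^{-h}d\rho$. This formula gives
\begin{equation}\label{green}
\G(r)=K\Gamma(1+\alpha)e^{-hr}\big(1+k(r)\big),\qquad
h<-\frac{\G'}{\G}=h+O(e^{-2r}),
\end{equation}
where $k>0$, and $k(r)$ is comparable to $e^{-2r}$ for $r\ge1$.

The mean of $\G(d(\cdot,y))$ over the sphere of radius $r$ about $x_0$ equals
$\G(\max\{r,d(x_0,y)\})$. We refer to this fact as Newton's formula. The kernel
$P(\cdot,\theta)$ is harmonic and $\omega_y$ is a probability measure. Therefore
$\|\M\|_1\le\|u_0\|_1$, and $\M$ equals the mass when $u_0$ is radial.

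From $\varrho'=h(\sinh r)^{-h}\int_0^r\sinh^h$ we see that $0<\varrho'<1$ for
$r>0$ and that $\varrho'\to1$ exponentially fast. In particular
$r<\varrho\le r+\varrho(0)$. For $0<j<1$ we have
\begin{equation}\label{superh}
\Delta e^{-j\varrho}\le-j(1-j)\,e^{-j\varrho},\qquad\text{and hence}\qquad
\G(e^{-j\varrho})\le Ce^{-j\varrho}.
\end{equation}

For a nontrivial $u_0\ge0$ we use the following normalized version of $Q$:
\[
q=hQ-\alpha\log(mh^2)=\int\log(K\M)\,d\omega_x-h\varrho,\qquad Lq=-1 .
\]
By Jensen's inequality, $e^{q}\le K\int\M(\theta)\,e^{-hr}P(x,\theta)\,d\theta$.
Now $e^{-hr}P\le1$, and this quantity tends to zero when $x$ tends to a point of
the ideal boundary other than $\theta$. So $q\to-\infty$ at infinity, and $Q$
attains its maximum.

\begin{lem}\label{geo}
Let $u_0\ge0$ be nontrivial, bounded and supported in the ball $B_{R_0}(o)$.
Put
\[
g=\G u_0,\qquad \ell=\log\frac{g}{\Gamma(1+\alpha)},\qquad
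q_1=\G(|Dq|^2-1)=hQ_1 .
\]
Then for $r\ge R_0+1$,
\begin{equation}\label{ell}
\ell=\log(K\M(\theta))-hr+O(e^{-2r}),\qquad -L\ell=|D\ell|^2=1+O(e^{-2r}).
\end{equation}
Moreover, in the whole space,
\begin{equation}\label{qest}
|q-\ell|+\big||Dq|^2-1\big|+|q_1|+|Dq_1|\le Ce^{-3r/4}.
\end{equation}
\end{lem}

\begin{proof}
For $y\in B_{R_0}(o)$ the law of cosines gives
$2\cosh d(x,y)=e^rP(y,\theta)^{-1/h}(1+O(e^{-2r}))$. Together with \eqref{green},
this proves the first formula. By the law of sines, $\nabla_xd(x,y)$ makes an
angle $O(e^{-r})$ with $\partial_r$. Hence $-Dg/g$ has radial component
$1+O(e^{-2r})$ and tangential component $O(e^{-r})$. Since $g$ is harmonic in
this region, \eqref{ell} follows.

Let $\tilde\ell$ be a smooth function on $\Hn$ that equals $\ell$ for
$r\ge R_0+1$, and let $f=1+L\tilde\ell=O(e^{-2r})$. By \eqref{superh} and the
interior gradient estimate on unit balls,
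$|\G f|+|D\G f|\le Ce^{-3r/4}$. The function $q-\tilde\ell-\G f$ is harmonic. It
tends to zero at infinity, because $\log\M$ is continuous. It therefore
vanishes, and this gives the first two bounds in \eqref{qest}. The bounds for
$q_1$ follow from \eqref{superh} and the gradient estimate again.
\end{proof}

Note that $Lq_1=1-|Dq|^2$ equals $1$ at a maximum point of $q$. Thus
$Q_1\not\equiv0$.

\section{The HPME. Comparison tools and first estimates}\label{s3}

We take for granted the following standard facts; see \cite{Vbook},
\cite[Section 3]{V15}, \cite[Section 2.1]{GMV} and \cite{GM}. Each
$u_0\in L^1(\Hn)$ generates a solution $u\in C([0,\infty);L^1)$. It is bounded
for $t>0$, and $\|u(t)\|_\infty$ decreases to zero. Mass is conserved,
$\|(u-\tilde u)_+(t)\|_1$ is nonincreasing for any two solutions, and comparison
with sub- and supersolutions holds. Solutions are continuous for $t>0$
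\cite{DB}, and smooth where they are positive. If $u_0\ge0$, then $t^\alpha u$
is nondecreasing in $t$ \cite{BC}.

From now on we use the variables
\[
s=mh^2t,\qquad \tau=\log s,\qquad v=s\,u^{m-1}\quad(\text{when }u\ge0).
\]
The equation becomes $m\,\partial_su=Lu^m$. The function $v$ is nondecreasing in
$\tau$, and where it is positive it satisfies
\begin{equation}\label{press}
v_\tau=v(1+Lv)+\alpha|Dv|^2 .
\end{equation}
As usual, if a smooth $f$ satisfies \eqref{press} with $\le$ (respectively
$\ge$) on the set $\{f>0\}$, then $(f_+/s)^\alpha$ is a weak subsolution
(respectively supersolution). The reason is that its $m$-th power is $C^1$.

\begin{lem}\label{crude}
For data as in Theorem \ref{thm1} we have
$v\le(\alpha\tau+C-h\varrho)_+$ for $s\ge1$. Moreover, $v/(\alpha\tau)\to1$
uniformly on $\{r\le2\sqrt\tau\}$.
\end{lem}

\begin{proof}
Since $L(h\varrho)=1$ and $|D(h\varrho)|<1$, the function
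$(\alpha\tau+C-h\varrho)_+$ is a supersolution. Evaluated at time $s+1$, with
$C$ large, it dominates the solution. This proves the upper bound.

For the lower bound, take a point $x_1$ where $v>0$ at $\tau=0$, and put
$E=h\varrho(d(\cdot,x_1))-h\varrho(0)$. Fix $0<j<1$. The function
$(f(\tau)-jE)_+$ is a subsolution if $f$ solves
\[
f'=\chi(f):=\min_{\{jE\le f\}}\big[(1-j)(f-jE)+\alpha j^2|DE|^2\big].
\]
The function $\chi$ is continuous, positive and bounded on $(0,\infty)$, and
$\chi(f)\to\alpha j^2$ as $f\to\infty$. Hence $f(\tau)/\tau\to\alpha j^2$. If
$f(0)>0$ is small, this subsolution lies below $v$. Now let $j\to1$.
\end{proof}

\step{Conservation of the mass function.} If $u_0$ is bounded and compactly
supported, of any sign, then $u(s)$ has compact support by Lemma \ref{crude} and
comparison. Testing the equation with the harmonic function $P(\cdot,\theta)$
shows that $u(s)$ has the same mass function as $u_0$. By $L^1$ contraction the
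same is true for every $u_0\in L^1$.

\step{The equation for the potential.} Let $u\ge0$ and $V=\G u$. For $s>0$, and
up to $s=0$ if $u_0$ is bounded, $V$ is continuous and vanishes at spatial
infinity. Also $V(\cdot,s)\to0$ as $s\to\infty$, since $\|u(s)\|_\infty\to0$ and
the mass is constant.

The function $V(s_1)-V(s_2)-\frac1m\int_{s_1}^{s_2}u^m\,ds$ is harmonic. It is
the sum of an integrable function and one that vanishes at infinity, so it is
zero by the mean value property. Therefore $V$ solves the \emph{dual equation}
\begin{equation}\label{dual}
m\,\partial_sV+(-LV)^m=0,
\end{equation}
and
\begin{equation}\label{Vint}
s^\alpha V(x,s)=\frac1{1+\alpha}\int_0^\infty
v(x,\tau+y/\alpha)^{1+\alpha}e^{-y}\,dy .
\end{equation}
For bounded data, $g-V=\frac1m\int_0^su^m$. Since positivity is retained in
time, we obtain
\begin{equation}\label{wet}
u(x,s)>0\iff V(x,s)<g(x)\qquad(s>0).
\end{equation}

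We call $W$ a dual subsolution in an open set if $\partial_sW$ and the
distribution $LW$ are continuous there and $m\,\partial_sW+(-LW)^m\le0$. Dual
supersolutions satisfy the opposite inequality. We do not require $-LW\ge0$.

\begin{lem}\label{comp}
Let $\mathcal O\subset\Hn\times(s_0,\infty)$ be open. Let $W_1$ and $W_2$ be a
dual subsolution and a dual supersolution in $\mathcal O$, continuous on
$\overline{\mathcal O}$. Assume that $W_1\le W_2$ on $\partial\mathcal O$, and
that $(W_1-W_2)_+\to0$ as $r\to\infty$, uniformly for bounded $s$. Then
$W_1\le W_2$ in $\mathcal O$.
\end{lem}

\begin{proof}
Otherwise, for some $S$ and $\ve>0$, the function $W_1-W_2-\ve(s-s_0)$ has a
positive maximum over $\overline{\mathcal O}\cap\{s\le S\}$ at a point of
$\mathcal O$. At that point $\partial_s(W_1-W_2)\ge\ve$. Also $-LW_1\ge-LW_2$
there, since a strictly subharmonic function has no local maximum. This
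contradicts the two differential inequalities.
\end{proof}

\section{Outer analysis. Location of the free boundary}\label{s4}

In this section and the next, $u_0$ is as in Theorem \ref{thm1}. We put
$z=\alpha\tau+\ell(x)$ and introduce
\[
H(z)=\frac1{1+\alpha}\int_z^\infty y_+^{1+\alpha}e^{-y}\,dy,\qquad
\psi(z)=e^zH(z)=\frac1{1+\alpha}\int_0^\infty(z+y)_+^{1+\alpha}e^{-y}\,dy .
\]
Both functions are $C^2$, $H$ is nonincreasing and $\psi$ is increasing. We have
$e^\ell H(z)=g$ for $z\le0$, and $e^\ell H(z)<g$ for $z>0$. As $z\to\infty$,
\[
\psi(z)=(1+o(1))\frac{z^{1+\alpha}}{1+\alpha},\qquad \psi'(z)=(1+o(1))z^\alpha .
\]

If $|D\ell|$ were exactly $1$, then $e^\ell H(z)$ would solve \eqref{dual}, with
$v=z_+$. This is the case for the horospherical wave of \cite[Section 4]{V15}.
We now show that the error in \eqref{ell} can be absorbed.

\begin{prop}\label{outer}
Let $0<\lambda<1$ and $\lambda\le2/h$, and assume that
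$\beta:=\alpha\lambda\ne1$. There are $\ell_0$ and $C$ such that, for
$\ell(x)<\ell_0$ and all large $s$,
\begin{equation}\label{trap}
H(z+\ve)\le e^{-\ell}V\le H(z-\ve),\qquad
\ve=C\big(e^{\lambda\ell}+s^{-\beta}+s^{-1}\big).
\end{equation}
\end{prop}

\begin{proof}
(i) \emph{The ansatz.} Take $\ell_0$ so negative that $\Omega=\{\ell<\ell_0\}$
lies in $\{r>R_0+1\}$. Consider
\[
W=e^\ell H(\zeta),\qquad \zeta=z+\eta,
\]
with $\eta(x,\tau)$ smooth. Where $\zeta\le0$ we have $W=g$, and both terms of
\eqref{dual} vanish. Where $\zeta>0$ we use $Le^\ell=0$ and
$H''=(\frac{1+\alpha}\zeta-1)H'$ to find
\begin{gather*}
-LW=s^{-\alpha}e^{-\eta}\zeta^\alpha\,\mathcal B,\qquad
\mathcal B=|D\zeta|^2+\frac\zeta{1+\alpha}\big(L\eta-|D\eta|^2\big),\\
-m\,\partial_sW=s^{-1-\alpha}e^{-\eta}\zeta^{1+\alpha}(1+\eta_\tau/\alpha).
\end{gather*}
Put $\mathcal A=[e^{\eta/\alpha}(1+\eta_\tau/\alpha)]^{1/m}$. Then $W$ is a dual
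subsolution if $\mathcal A\ge\mathcal B$ on $\{\zeta>0\}$, and a dual
supersolution if $\mathcal A\le\mathcal B$ there.

\smallskip
(ii) \emph{Choice of $\eta$.} Define $\tau_0=\log s_0$ by
$\alpha\tau_0=-\ell_0-1$. In $\Omega\times[s_0,\infty)$ put
\[
X=e^{\lambda(\ell-\ell_0)}\le1,\qquad Y=e^{-\beta(\tau-\tau_0)}\le1,\qquad
\eta=\pm\delta\Big(X+\frac{N}{1-\beta}\,Y\Big),
\]
and call $W_\pm$ the resulting functions. Note that $X=e^{\lambda(z+1)}Y$.

We will choose first $N\ge1$, then $\delta$, and then $\ell_0$. We take $\delta$
so small that $\delta N^2\le1$, $\delta\le(1-\lambda)/2$, $|\eta|\le1/2$ and
$|\eta_\tau|\le\alpha/2$. By \eqref{ell} and $\lambda\le2/h$, we can then take
$\ell_0$ so negative that $||D\ell|^2-1|\le\delta X$ in $\Omega$. With constants
that depend only on $m$ and $\lambda$, we have
\begin{align*}
(1+\alpha)(\mathcal A-1)&=\eta+\eta_\tau+O(\eta^2+\eta_\tau^2)
=\pm\delta(X+NY)+O\big(\delta(X+Y)\big),\\
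|D\zeta|^2&=|D\ell|^2(1\pm\delta\lambda X)^2=1+O(\delta X),\\
\mp\big(L\eta-|D\eta|^2\big)
&=\delta\lambda X|D\ell|^2(1-\lambda\pm\delta\lambda X)\ge c\,\delta X .
\end{align*}
Hence, on $\{\zeta>0\}$,
\[
\pm(1+\alpha)(\mathcal A-\mathcal B)\ge\delta\big[(N-C_1)Y+(c\,\zeta-C_1)X\big],
\]
where $c$ and $C_1\ge1$ do not depend on $N$, $\delta$ or $\ell_0$.

If $\zeta\ge C_1/c$, the right-hand side is nonnegative as soon as $N\ge C_1$.
If $\zeta<C_1/c$, then $X\le e^{C_1/c+2}Y$, and it is enough to take
$N=C_1(1+e^{C_1/c+2})$. With this choice $W_+$ is a dual subsolution and $W_-$
is a dual supersolution.

\smallskip
(iii) \emph{Comparison.} On the compact set $\partial\Omega$ we have
$\eta\to\pm\delta$. By Lemma \ref{crude} and \eqref{Vint}, it follows that
$W_\pm/V\to e^{\mp\delta}$ uniformly there. So there is $s_1\ge s_0$ such that
$W_+\le V\le W_-$ on $\partial\Omega$ for $s\ge s_1$.

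These three functions are positive, nonincreasing in $s$, and tend to zero. Take
$T\ge s_0$ so large that $W_+(T)\le V(s_1)$ and $V(T)\le W_-(s_1)$ on
$\partial\Omega$. Then the inequalities
\begin{equation}\label{order}
W_+(x,s+T)\le V(x,s)\quad(s\ge0),\qquad V(x,s+T)\le W_-(x,s)\quad(s\ge s_0)
\end{equation}
hold for $x\in\partial\Omega$.

They also hold in $\Omega$ at the respective initial times. For the first one,
$W_+\le g=V(\cdot,0)$. For the second one, $\zeta<0$ in $\Omega$ at $s=s_0$, so
that $W_-(\cdot,s_0)=g\ge V$. All the functions lie between $0$ and $g$, so they
vanish at infinity. By Lemma \ref{comp}, \eqref{order} holds in $\Omega$. The
translation by $T$ changes $z$ by $O(1/s)$, and \eqref{trap} follows.
\end{proof}

\step{Proof of Theorem \ref{thm1}(ii).} Since
$e^{\lambda\ell}=s^{-\beta}e^{\lambda z}$, in the region $z\le1$ we have
$\ve\le\ve':=C'(s^{-\beta}+s^{-1})$. By \eqref{trap} and \eqref{wet}, for large
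$s$ we get $u=0$ if $z\le-\ve'$, and $u>0$ if $\ve'<z\le1$.

A distant point is therefore in the positivity set when $z=1$, and it stays
there afterwards. Any compact set is eventually covered, by Lemma \ref{crude}.
Thus, for large $s$, we have $u>0$ whenever $z>\ve'$.

By \eqref{ell}, $z=h(\gamma\log t+b(\theta)-r)+O(e^{-2r})$. Near the front,
$e^{-2r}=O(t^{-2\gamma})$, and $\beta\le2\gamma$. So \eqref{fb} holds with
$\sigma=\min\{1,\beta\}$. The admissible values of $\beta$ come arbitrarily
close to $\min\{\alpha,2\gamma\}$. They include $2\gamma$ when $h\ge3$ and
$2\gamma\ne1$. This gives all the cases of the statement. \qed

\step{From the potential to the pressure.} We claim that, when $\ve$ is small,
\begin{equation}\label{vout}
|v-z_+|\le C(1+z_+)\sqrt\ve .
\end{equation}
Fix $x$ and regard $v$ as a nondecreasing function of $z$. By \eqref{Vint},
$(1+\alpha)e^{-\ell}V=\int_z^\infty v(y)^{1+\alpha}e^{-y}dy$. After enlarging
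the constant in $\ve$, we may use \eqref{trap} with the same $\ve$ on all of
$[z-1,z+1]$. With $\delta=\sqrt\ve$ we obtain
\begin{align*}
v(z)^{1+\alpha}\int_z^{z+\delta}e^{-y}dy
&\le\int_{z-\ve}^{z+\delta+\ve}y_+^{1+\alpha}e^{-y}dy,\\
v(z)^{1+\alpha}\int_{z-\delta}^{z}e^{-y}dy
&\ge\int_{z-\delta+\ve}^{z-\ve}y_+^{1+\alpha}e^{-y}dy .
\end{align*}
Hence $(1-C\delta)(z-\delta)_+\le v\le(1+C\delta)(z+2\delta)_+$, which is
\eqref{vout}.

\section{Inner analysis. The uniform expansion}\label{s5}

Let $\tilde v=\alpha\tau+q+q_1/\tau$. Since $\tau=\log t+\log(mh^2)$, Theorem
\ref{thm1}(i) is equivalent to the estimate
\begin{equation}\label{goal}
\sup_{\Hn}|v-\tilde v_+|\le CT^{-2}\quad\text{at }\tau=T,\quad
\text{for all large }T .
\end{equation}
By \eqref{vout} and \eqref{qest}, there is $c_0>0$ such that
\begin{equation}\label{lateral}
|v-\tilde v_+|\le e^{-c_0\sqrt T}\qquad\text{for }r\ge\sqrt T,\quad
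T-1\le\tau\le T .
\end{equation}
It remains to treat the cylinder
$\mathcal C=\{r\le\sqrt T,\ T-1\le\tau\le T\}$. There both $v$ and $\tilde v$
are comparable to $T$, by Lemma \ref{crude}. In particular $v$ is smooth in
$\mathcal C$.

\step{The residual.} Put $\phi=e^{-\varrho/2}$. Using $Lq=-1$ and
$Lq_1=1-|Dq|^2$, we compute
\begin{align*}
\mathcal R&:=\tilde v_\tau-\tilde v(1+L\tilde v)-\alpha|D\tilde v|^2\\
&=\Big(\alpha-\frac{\tilde v}\tau\Big)(1-|Dq|^2)
-\frac{2\alpha}\tau\,Dq\cdot Dq_1-\frac{q_1+\alpha|Dq_1|^2}{\tau^2}.
\end{align*}
Since $|q|\le C(1+r)$, it follows from \eqref{qest} that
$|\mathcal R|\le C\phi/T$ in $\mathcal C$.

\step{A linear equation for the error.} By \eqref{press}, the function
$y=v^{1+\alpha}$ satisfies $y_\tau=(1+\alpha)y+vLy$. Put
$\tilde y=\tilde v^{1+\alpha}$ and $Z=y-\tilde y$. Then
\[
Z_\tau-vLZ=(1+\alpha)Z+(v-\tilde v)L\tilde y-(1+\alpha)\tilde v^\alpha\mathcal R .
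\]
In $\mathcal C$ we have $|L\tilde y|\le CT^\alpha$ and
$|v-\tilde v|\le CT^{-\alpha}|Z|$. Therefore
\[
|Z_\tau-vLZ|\le C_2|Z|+C_2T^{\alpha-1}\phi .
\]

By \eqref{superh}, for large $T$ we have $-vL\phi-C_2\phi\ge c_1T\phi$ in
$\mathcal C$. Write $\tau'=\tau-T+1\in[0,1]$ and consider
\[
\overline Z=A\big(T^{\alpha-2}+T^{1+\alpha}e^{\sqrt T-c_1T\tau'}\big)\phi
+e^{-c_0\sqrt T/2+C_2\tau'} .
\]
If the constant $A$ is large, independently of $T$, then
\[
\overline Z_\tau-vL\overline Z\ge C_2\overline Z+C_2T^{\alpha-1}\phi .
\]
Moreover, $\overline Z\ge|Z|$ at $\tau'=0$, because $|Z|\le CT^{1+\alpha}$. The
same inequality holds on the lateral boundary, by \eqref{lateral}.

The maximum principle gives $|Z|\le\overline Z$ in $\mathcal C$. At $\tau=T$ we
get $|Z|\le CT^{\alpha-2}$, that is, $|v-\tilde v|\le CT^{-2}$. This proves
\eqref{goal}, and with it Theorem \ref{thm1}(i). \qed

\medskip
We record a consequence of \eqref{goal} and \eqref{Vint}. For data as in Theorem
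\ref{thm1}, prescribed at any initial time, we have locally uniformly
\begin{equation}\label{Vin}
v=\alpha\tau+q+o(1),\qquad s^\alpha V=\psi\big(\alpha\tau+q+o(1)\big).
\end{equation}

\section{The behaviour of general integrable solutions}\label{s6}

\subsection{Convergence in $L^p$}

Put $\xi=hr-\alpha\tau$. For $f\in L^1(\Sp)$ define
\[
\U_f=s^{-\alpha}\operatorname{sign}f(\theta)\,
\big(\log(K|f(\theta)|)-\xi\big)_+^\alpha ,
\]
so that $\U=\U_\M$. In these coordinates the volume element is
\begin{equation}\label{vol}
d\mu=(1-e^{-2r})^h\,\frac{s^\alpha e^\xi\,d\xi\,d\theta}{K\Gamma(1+\alpha)},
\qquad \xi>-\alpha\tau .
\end{equation}
The function $\U_f$ is monotone in $f$, and
$\int_{\mathbb R}(\log(K|f|)-\xi)_+^\alpha e^\xi d\xi=K\Gamma(1+\alpha)|f|$.
Hence
\begin{equation}\label{Uiso}
\|\U_f(s)-\U_{\tilde f}(s)\|_1\ \text{ increases to }\ \|f-\tilde f\|_1
\quad\text{as }s\to\infty .
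\end{equation}
In addition $\U_f(js)=j^{-\alpha}\U_{j^\alpha f}(s)$ for $j>0$. Thus a fixed
translation in time changes $\U_f$ by $o(1)$ in $L^1$.

\step{Nonnegative data.} Suppose first that $u_0$ is as in Theorem \ref{thm1}.
The difference $v-(\log(K\M)-\xi)_+$ is bounded, vanishes for $\xi\ge C$, and
tends to zero for fixed $(\xi,\theta)$. By \eqref{vol} and dominated
convergence, $\|u-\U\|_1\to0$. The result extends to all integrable $u_0\ge0$ by
density. Indeed, the maps $u_0\mapsto u(s)$, $u_0\mapsto\M$ and $f\mapsto\U_f(s)$
are all $L^1$ contractions.

\step{Data of any sign.} The norms $\|u_\pm(s)\|_1$ are nonincreasing. Given
$\ve>0$, choose $T$ such that at time $T$ both are within $\ve$ of their limits.
Let $w^\pm$ be the solutions with data $u_\pm(T)$ at time $T$, and let $f^\pm$
be their mass functions. Then $f^+-f^-=\M$.

By comparison $u_\pm\le w^\pm$, and so $\|w^\pm-u_\pm\|_1\le\ve$ for $s\ge T$ by
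conservation of mass. The previous step gives
\[
\limsup_{s\to\infty}\|u_\pm-\U_{f^\pm}\|_1\le\ve .
\]
Let $f=\min\{f^+,f^-\}$. We have $\U_f=\min\{\U_{f^+},\U_{f^-}\}$, while
$\min\{u_+,u_-\}=0$. Hence $\|f\|_1\le2\ve$ by \eqref{Uiso}. Since
$f^\pm-f=\M_\pm$, we conclude that $\limsup\|u-\U\|_1\le6\ve$. This proves the
convergence in $L^1$, and \eqref{iso} follows from \eqref{Uiso}.

\step{The case $p>1$.} Let $I=\int|u|^pd\mu$. The usual energy estimate, the
Poincar\'e inequality of $\Hn$ and H\"older's inequality give
\[
I'\le-c\int|u|^{p+m-1}d\mu\le-c'I^{1+\frac{m-1}{p-1}},
\]
where $c'$ depends on $\|u_0\|_1$. Thus $\|u(s)\|_p\le Cs^{-\alpha(1-1/p)}$. By
\eqref{vol}, $\U$ satisfies the same bound. Interpolation between $L^1$ and
$L^{2p}$ completes the proof of Theorem \ref{thm2}(i). \qed

\subsection{Convergence on compact sets}

Let $u_0\ge0$ be integrable and nontrivial. Let $u_R\le u$ be the solution with
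datum $\min\{u_0,R\}\mathbf 1_{B_R(o)}$, and let $v_R$, $V_R$, $q_R$ be the
associated functions. By monotone convergence and Dini's theorem,
$q_R\uparrow q$ locally uniformly. Applying \eqref{Vin} to $u_R$, we get
$\liminf(v-\alpha\tau-q)\ge0$ uniformly on compact sets.

For the opposite bound we must show that a small mass located far away has a
small effect. Fix a compact set $\mathcal K$. By Lemma \ref{crude} there are
$s_1$ and $c>0$ such that
\[
u_R(s_1)\ge\varphi:=c\,\mathbf 1_{B_1(x_0)}\qquad
\text{for all }x_0\in\mathcal K\text{ and all large }R .
\]
Let $\delta$ be the mass of $\varphi$. Put $w=u-u_R$ and $W=V-V_R$. The mass
$\ve$ of $w$ tends to zero as $R\to\infty$, and we may assume it is positive.

Let $\varphi'$ be the function of mass $\ve$ that equals $\|u(s_1)\|_\infty$ on
a ball centred at $x_0$ and vanishes elsewhere. Denote by $u^1$ and $u^2$ the
solutions with data $\varphi$ and $\varphi+\varphi'$ at time $s_1$, and by $V^1$
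and $V^2$ their potentials. They are radial about $x_0$, and $u^1\le u_R$.

A bar will denote the spherical mean about $x_0$. By convexity of the power $m$
and Jensen's inequality,
\[
-m\,\partial_s(V^1+\overline W)=(u^1)^m+\overline{(u_R+w)^m-u_R^m}
\ \ge\ \overline{(u^1+w)^m}\ \ge\ (u^1+\overline w)^m .
\]
So $V^1+\overline W$ is a dual subsolution. At time $s_1$ we have
$\overline W\le\G\varphi'$. Indeed, the kernel in Newton's formula is
nonincreasing in $d(x_0,y)$, and $w(s_1)$ has mass $\ve$ and is bounded by
$\|u(s_1)\|_\infty$. Lemma \ref{comp} gives $V^1+\overline W\le V^2$.

We now apply \eqref{Vin} to $u^1$ and $u^2$, with origin $x_0$. Their mass
functions are the constants $\delta$ and $\delta+\ve$, so
\[
s^\alpha W(x_0,s)\le\big(\log(1+\ve/\delta)+o(1)\big)(\alpha\tau)^\alpha .
\]
This is uniform in $x_0$, because the auxiliary solutions for different $x_0$
are isometric copies of each other.

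On the other hand, put $\Theta=v(x_0,\tau)-\alpha\tau-q_R(x_0)$. We use
\eqref{Vint}, the monotonicity of $v$, and \eqref{Vin} for $u_R$ to get
\begin{align*}
s^\alpha W(x_0,s)&\ge\int_0^\infty
\big[v_R^\alpha\,(v-v_R)\big](x_0,\tau+y/\alpha)\,e^{-y}dy\\
&\ge(1-o(1))(\alpha\tau)^\alpha\int_0^\infty(\Theta-y-o(1))_+\,e^{-y}dy .
\end{align*}
The function $\Theta\mapsto\int_0^\infty(\Theta-y)_+e^{-y}dy$ is positive,
increasing and unbounded for $\Theta>0$. Therefore
$\limsup_{\tau\to\infty}\sup_{\mathcal K}\Theta$ is bounded by a quantity that
tends to zero with $\ve$. Since $q_R\le q$, letting $R\to\infty$ shows that
$v-\alpha\tau\to q$ uniformly on $\mathcal K$. \qed

\subsection{The sup norm}

To obtain \eqref{sup} it is now enough to prove the following. There is
$C=C(n,m)$ such that, for each small $\delta>0$,
\begin{equation}\label{far}
v(x_0,\tau)\le\alpha\tau+\log\delta+C
\qquad\text{whenever }r_0:=d(o,x_0)\ge R_\delta\text{ and }\tau\ge\tau_\delta .
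\end{equation}

\step{Distant balls carry little mass.} We claim that, for every fixed $A$,
\begin{equation}\label{little}
\sup_{\tau\ge0}\int_{B_{\gamma\tau+A}(x_0)}u(s)\,d\mu\to0
\qquad\text{as }r_0\to\infty .
\end{equation}
By $L^1$ contraction we may assume that $u_0$ is bounded with compact support.
Lemma \ref{crude} and \eqref{vol} then bound $u\,d\mu$ by the fixed finite
measure $C(C-\xi)_+^\alpha e^\xi d\xi\,d\theta$.

Write $x_0=(r_0,\theta_0)$. The law of cosines gives
$\cosh d(x,x_0)\ge\frac14e^{r+r_0}(1-\theta\cdot\theta_0)$. So the ball in
\eqref{little} is contained in the set
$\{e^{\xi/h}(1-\theta\cdot\theta_0)\le4e^{A-r_0}\}$. The measure of this set
does not depend on $\tau$ or $\theta_0$, and it tends to zero. The claim
follows.

\step{Comparison in an expanding ball.} Let $u^\sharp$ be the solution that at
$s=1$ has mass $\delta$, uniformly distributed on $B_1(x_0)$. Put
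$\rho(\tau)=\gamma\tau+\varrho(2)$. For small $\delta$, the supersolution
$(\alpha\tau+h\varrho(2)-h\varrho(d(\cdot,x_0)))_+$ confines the support of
$u^\sharp$ to the ball of radius $\rho(\tau)$ about $x_0$. On the boundary of
that ball its potential is therefore $V^\sharp=\delta\,\G(\rho)$.

By Jensen's inequality, the spherical mean $\overline V$ about $x_0$ is a dual
subsolution. Newton's formula and \eqref{green} give
\[
\overline V(\rho,s)\le\G(\rho)
\Big(\int_{B_{\rho+A}(x_0)}u(s)\,d\mu+e^{-hA}\|u_0\|_1\Big).
\]
Choose $A$ large, and then $R_\delta$ large according to \eqref{little}. The
right-hand side is then at most $\delta\,\G(\rho)$ for all $\tau\ge0$.
Increasing $R_\delta$, we also have $\overline V\le V^\sharp$ in
$B_{\rho(0)}(x_0)$ at $s=1$, since $V(\cdot,1)$ vanishes at infinity.

Lemma \ref{comp} in the set $\{d(x,x_0)<\rho(\tau),\ \tau>0\}$ yields
$V(x_0,s)\le V^\sharp(x_0,s)$. By \eqref{Vint}, the monotonicity of $v$, and
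\eqref{Vin} for $u^\sharp$,
\[
v(x_0,\tau)^{1+\alpha}\le(1+\alpha)s^\alpha V(x_0,s)
\le(1+\alpha)\,\psi\big(\alpha\tau+\log(K\delta)-h\varrho(0)+o(1)\big),
\]
uniformly in $x_0$. Minkowski's inequality gives
$(1+\alpha)\psi(y)\le(y+C)^{1+\alpha}$ for $y\ge0$. This proves \eqref{far} and
completes the proof of Theorem \ref{thm2}(ii). \qed

\section{Optimality of the results}\label{s7}

\step{Proof of Theorem \ref{thm1}(iii).} Suppose first that $\sigma_*=1$. The
solutions $u(t)$ and $u(t+1)$ have the same shift $b$, while
$\log(t+1)-\log t$ is of order $1/t$. They cannot both satisfy \eqref{fb} with
$\sigma>1$.

Suppose now that $\sigma_*=\min\{\alpha,2\gamma\}<1$. Let $u_0$ be any radial
datum as in Theorem \ref{thm1}, of mass $M$. For $r\ge r_1:=R_0+1$ we have
$g=M\G(r)$, so by \eqref{green}
\begin{equation}\label{radial}
|D\ell|>1,\qquad \ell\ge\log(KM)-hr+ce^{-2r},\qquad
q=\log(KM)-h\varrho<\ell .
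\end{equation}
Define $s_0=e^{\tau_0}$ by $\alpha\tau_0=-\ell(r_1)-1$. For $r\ge r_1$ and
$s\ge s_0$ put
\[
W=s^{-\alpha}\psi(\zeta)-\epsilon g,\qquad \zeta=z+\log(1+\epsilon),\qquad
\epsilon=c_0s^{-\alpha}.
\]
We take $c_0>0$ so small that $\epsilon\le1$ and $W>0$ on $r=r_1$. Observe that
$W=g$ where $\zeta\le0$, and $W<g$ where $\zeta>0$.

We have $\psi'-\psi''=\zeta_+^\alpha$ and
$(1+\alpha)(\psi-\psi')=\zeta_+^{1+\alpha}$. It follows that
\begin{gather*}
-LW=s^{-\alpha}\zeta_+^\alpha|D\ell|^2,\\
m\,\partial_sW=-s^{-1-\alpha}\zeta_+^{1+\alpha}
+m\,\frac{d\epsilon}{ds}\,e^\ell\big(e^{-\zeta}\psi'(\zeta)-\Gamma(1+\alpha)\big).
\end{gather*}
The last term is nonnegative, because $d\epsilon/ds<0$ and
$e^{-\zeta}\psi'(\zeta)=\int_\zeta^\infty y_+^\alpha e^{-y}dy\le\Gamma(1+\alpha)$.
Since $|D\ell|>1$, $W$ is a dual supersolution.

At $s=s_0$ we have $\zeta<0$, so $W=g$. On $r=r_1$ we have $V\le W$ for large
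$s$. This follows from \eqref{Vin}, because $q<\ell$ and $\psi'\to\infty$. As
$V$ decreases to zero, there is $T$ such that $V(r_1,s+T)\le W(r_1,s)$ for all
$s\ge s_0$. By Lemma \ref{comp}, the same inequality holds for all $r\ge r_1$.

In view of \eqref{wet}, $u(r,s+T)>0$ wherever $\zeta>0$. By \eqref{radial}, the
support then reaches the radius
\[
\gamma\log t+b+c'(t^{-\alpha}+t^{-2\gamma})-C/t
\]
for some $c'>0$ and all large $t$. This excludes \eqref{fb} for
$\sigma>\sigma_*$. \qed

\step{Proof of Theorem \ref{thm2}(iii).} We return to the time variable $t$. Let
$U$ be the solution with datum $\mathbf 1_{B_1(o)}$, and let $Q^U$ be its
function \eqref{Q}. Here $|\nabla Q^U|=\varrho'<1$, so $Q_1<0$. By \eqref{main}
there are $t_*$ and $\delta>0$ such that
\[
t_*U(o,t_*)^{m-1}\le a\big(\gamma\log t_*+Q^U(o)\big)-\delta .
\]
Let $B_{R_*}(o)$ contain the support of $U(t_*)$. Let $U_k$ be the solution
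$2^{-k}U(\cdot,2^{-k(m-1)}t)$, moved by an isometry so that its centre is a
point $y_k$. Put $t_k=2^{k(m-1)}t_*$.

We choose the points $y_k$ inductively. We require that $B_{R_*+1}(y_k)$ miss
the support, at time $t_k$, of the solution with datum $\sum_{j<k}U_j(0)$. Let
$u$ be the solution with datum $\sum_kU_k(0)$, which is bounded and integrable.
Solutions add up as long as their supports are disjoint, so
$u(y_k,t_k)=U_k(y_k,t_k)$.

By Theorem \ref{thm2}(ii), $Q$ is the limit of $t\,u^{m-1}/a-\gamma\log t$.
Since $u\ge U_k$, this gives
\[
\gamma\log t_k+Q(y_k)\ge\gamma\log t_*+Q^U(o).
\]
Consequently $t_ku(y_k,t_k)^{m-1}\le a(\gamma\log t_k+Q(y_k))-\delta$ for every
$k$, and $t_k\to\infty$. \qed

\section{Comments, extensions and open problems}

\noindent$\bullet$ The function $\int P\log P\,d\theta$ is radial, vanishes at
$o$, and has Laplacian $h^2$. It therefore equals $h(\varrho-\varrho(0))$, and
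\[
Q(x)=\frac1h\log\kappa-\varrho(0)
-\frac1h\int\log\frac{P(x,\theta)}{\M(\theta)}\,d\omega_x(\theta).
\]
The last integral is the relative entropy of $\omega_x$ with respect to
$\M\,d\theta$. Asymptotically, the solution is highest at the points where this
entropy is least.

\medskip
\noindent$\bullet$ Theorem \ref{thm2} also covers the solutions with a
nonnegative finite measure as datum, constructed in \cite{GMP}. They are
integrable at positive times, and they take their datum against bounded
continuous functions. Testing with Poisson integrals shows that $\M$ is given by
\eqref{mass} with the measure in place of $u_0\,d\mu$.

\medskip
\noindent$\bullet$ A direction-dependent shift of the front has been conjectured
for the Fisher--KPP equation in $\Hn$ \cite{GGQ}. Our identification of $b$
depends on the conservation of $\M$, so it does not carry over directly to that
equation.

\medskip
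\noindent$\bullet$ Two questions are not settled here. First, outside the two
ranges given in Theorem \ref{thm1}(ii), we determine the optimal exponent
$\sigma_*$ but not the exact order of the error, which we expect to contain
powers of $\log t$. Second, for solutions that change sign we have the profile
in $L^p$, $p<\infty$, but no pointwise description.

\end{document}
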